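\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Distance preserving extensions of Lipschitz maps]{Distance preserving extensions of Lipschitz maps: characterisation and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a subset of a Hilbert space and let $v$ map $X$ into a Hilbert space $Y$. We prove that every $1$-Lipschitz map on a subset of $X$ extends to a $1$-Lipschitz map on $X$ with no increase of its uniform distance to $v$ if and only if
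\begin{equation*}
\Big\lVert v(x)-\sum_{i=1}^m t_iv(x_i)\Big\rVert\leq\Big\lVert x-\sum_{i=1}^m t_ix_i\Big\rVert
\end{equation*}
for all $x\in X$ and all convex combinations of $m\leq\dim Y$ points of $X$. This confirms a conjecture of Ciosmak, previously known for $\dim Y\leq3$ and for convex $X$.

We also prove a sharp quantitative version. If the largest violation of these inequalities is $\varepsilon$, then the worst-case increase of the distance is exactly $\varepsilon$ for extensions to one point, and is at most $\frac{\varepsilon}{2}\log_2(8\diam v(X)/\varepsilon)$ for extensions to $X$. The logarithm is needed in every dimension at least three, and the constant $\frac12$ is the best one independent of the dimension.

Finally, we characterise the maps $v$ with the corresponding property for monotone maps in Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Z$ and $Y\neq\{0\}$ are real Hilbert spaces and $X\subset Z$ is non-empty. A map $u\colon A\to Y$ on a set $A\subset Z$ is $1$-Lipschitz if $\norm{u(x)-u(y)}\leq\norm{x-y}$ for all $x,y\in A$, and is an isometry if equality always holds. Our starting point is the theorem of Kirszbraun \cite{Kirszbraun} and Valentine \cite{Valentine}.

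\begin{theorem}\label{thm:Kirszbraun}
Every $1$-Lipschitz map from a subset of a Hilbert space into a Hilbert space has a $1$-Lipschitz extension to the whole space.
\end{theorem}

Fix a map $v\colon X\to Y$. Ciosmak \cite{CiosmakThesis,Ciosmak2021,Ciosmak2024} asked for which $v$ the extension to $X$ can always be chosen as close to $v$, in the uniform distance, as the original map. Our main result answers this question in full. By \emph{weights} we mean non-negative numbers $t_1,\dotsc,t_m$ with $\sum_{i=1}^mt_i=1$.

\begin{theorem}\label{thm:main}
For any $v\colon X\to Y$ the following conditions are equivalent:
\begin{enumerate}[label=\roman*)]
\item\label{i:v} for all finite $m\leq\dim Y$, all $x,x_1,\dotsc,x_m\in X$ and all weights $t_1,\dotsc,t_m$,
\begin{equation*}
\Big\lVert v(x)-\sum_{i=1}^mt_iv(x_i)\Big\rVert\leq\Big\lVert x-\sum_{i=1}^mt_ix_i\Big\rVert;
\end{equation*}
\item\label{i:K} if $K\subset Y$ is closed and convex, $\emptyset\neq A\subset X$, and $u\colon A\to Y$ is $1$-Lipschitz with $u-v\in K$ on $A$, then $u$ has a $1$-Lipschitz extension $\tilde u\colon X\to Y$ with $\tilde u-v\in K$ on $X$;
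\item\label{i:ball} if $\delta\geq0$, $\emptyset\neq A\subset X$, and $u\colon A\to Y$ is $1$-Lipschitz with $\norm{u-v}\leq\delta$ on $A$, then $u$ has a $1$-Lipschitz extension $\tilde u\colon X\to Y$ with $\norm{\tilde u-v}\leq\delta$ on $X$;
\item\label{i:iso} if $A\subset X$ is a non-empty finite set of at most $\dim Y$ points, $u\colon A\to Y$ is an isometry and $x\in X$, then $u$ has a $1$-Lipschitz extension $\tilde u$ to $A\cup\{x\}$ with $\norm{\tilde u(x)-v(x)}\leq\max_A\norm{u-v}$.
\end{enumerate}
\end{theorem}

That \ref{i:v} implies \ref{i:ball} was proven in \cite{CiosmakThesis}, where the converse was conjectured. That \ref{i:v} implies \ref{i:K} is part of \cite[Theorem 1.2]{Ciosmak2024}. The converse was established for $X=Z$ in \cite[Theorem 3.9]{Ciosmak2021}, and for convex $X$ or $\dim Y\leq3$ in \cite[Theorem 1.2]{Ciosmak2024}. Theorem \ref{thm:main} proves the conjecture with no assumption on $X$ or on $Y$.

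As in \cite{Ciosmak2024}, we test the extension property on isometries translated far away in a fixed direction $w$. There the isometry is defined on all of $x_1,\dotsc,x_m$, and an example in \cite[Section 4]{Ciosmak2024} shows that a suitable one need not exist when $m=4$. We first use the minimax theorem to select a subset of these points on which $\langle v,w\rangle$ agrees with an affine $1$-Lipschitz function. On that subset the isometry is given by a formula.

\subsection{Motivation and related literature}

The question comes from optimal transport. For real-valued functions, distance preserving extensions yield the mass balance condition in Klartag's localisation technique \cite{Klartag}. Their failure for vector-valued maps is an obstacle to a multi-dimensional version of that technique; see \cite{Ciosmak2021,Ciosmak2024}. Kopeck\'a \cite{Kopecka} showed that Kirszbraun extensions can be chosen to depend continuously on the map. For a $1$-Lipschitz $v$ between Euclidean spaces, and $\norm{u-v}\leq\delta$ on $A$, it is shown in \cite[Proposition 2.1]{Ciosmak2021} that some extension satisfies $\norm{\tilde u-v}^2\leq\delta^2+2\delta\diam v(X)$. A recent survey of the Kirszbraun theorem is \cite{Gutev}.

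\subsection{Stability of extensions}

We shall obtain Theorem \ref{thm:main} as the extreme case of estimates valid for arbitrary $v$.

\begin{definition}
The \emph{defect} of $v\colon X\to Y$ is
\begin{equation*}
\varepsilon(v)=\sup\bigg\{\Big\lVert v(x)-\sum_{i=1}^mt_iv(x_i)\Big\rVert-\Big\lVert x-\sum_{i=1}^mt_ix_i\Big\rVert\bigg\},
\end{equation*}
where $m$, the points and the weights range as in \ref{i:v} of Theorem \ref{thm:main}.

The \emph{loss} $\ell(v)$ is the infimum of all $\rho\in[0,\infty]$ with the following property: whenever $\delta\geq0$, $\emptyset\neq A\subset X$ and $u\colon A\to Y$ is $1$-Lipschitz with $\norm{u-v}\leq\delta$ on $A$, there is a $1$-Lipschitz extension $\tilde u$ of $u$ to $X$ with $\norm{\tilde u-v}\leq\delta+\rho$. The \emph{one-point loss} $\ell_1(v)$ is defined in the same way, except that one asks, for each $x\in X$ separately, for an extension to $A\cup\{x\}$.
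\end{definition}

Put $d(v)=\diam v(X)$. Then $0\leq\varepsilon(v)\leq d(v)$, and condition \ref{i:v} says that $\varepsilon(v)=0$.

\begin{theorem}\label{thm:stability}
For any $v\colon X\to Y$ we have $\varepsilon(v)=\ell_1(v)\leq\ell(v)$. If $\varepsilon(v)>0$ and $d(v)<\infty$, then
\begin{equation}\label{eqn:upper}
\ell(v)\leq\frac{\varepsilon(v)}2\log_2\frac{8d(v)}{\varepsilon(v)}.
\end{equation}
More generally, in this case, if $K,A,u$ are as in \ref{i:K} of Theorem \ref{thm:main}, then $u$ has a $1$-Lipschitz extension $\tilde u\colon X\to Y$ such that $\dist(\tilde u-v,K)$ is bounded on $X$ by the right-hand side of \eqref{eqn:upper}.
\end{theorem}

The bound does not depend on $\delta$, on the dimensions, or on the number of points added. It cannot be obtained by adding the points one at a time, as each step may cost $\varepsilon(v)$. Instead we update all the points simultaneously and average.

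One might hope that $\ell(v)=\varepsilon(v)$, or at least that the two are comparable. This is false, and \eqref{eqn:upper} is asymptotically optimal.

\begin{theorem}\label{thm:sharp}
For $\varepsilon(v)>0$ and $d(v)<\infty$, write $\Lambda(v)=\varepsilon(v)\log_2\big(8d(v)/\varepsilon(v)\big)$.
\begin{enumerate}[label=\alph*)]
\item\label{i:cube} There are maps $v_N$ from finite subsets of Euclidean spaces into Euclidean spaces such that $\varepsilon(v_N)\to0$, $d(v_N)\to1$ and $\ell(v_N)/\Lambda(v_N)\to\frac12$.
\item\label{i:circle} If $\dim Y\geq3$, there are maps $v_J$ from the unit circle of $\mathbb{R}^2$ into $Y$ such that $\varepsilon(v_J)\to0$, $2\leq d(v_J)\leq3$ and $\ell(v_J)\geq\Lambda(v_J)/300>0$.
\end{enumerate}
\end{theorem}

\subsection{Monotone maps}

A map $u\colon A\to Y$ on a set $A\subset Y$ is monotone if $\langle u(x)-u(y),x-y\rangle\geq0$ for all $x,y\in A$. A sufficient condition for the existence of distance preserving monotone extensions is given in \cite[Theorem 1.3]{Ciosmak2024}, in the setting of linear topological spaces. It is inequality \eqref{eqn:mon} below, imposed for all points and all finite $m\leq\dim Y$. That condition is not necessary, see Example \ref{exa:mon}. In Hilbert spaces the exact condition involves affinely independent points only.

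\begin{theorem}\label{thm:monotone}
Let $X\subset Y$ and $v\colon X\to Y$. The following conditions are equivalent:
\begin{enumerate}[label=\roman*)]
\item\label{m:v} for all affinely independent $x,x_1,\dotsc,x_m\in X$ and all weights $t_1,\dotsc,t_m$,
\begin{equation}\label{eqn:mon}
\Big\langle v(x)-\sum_{i=1}^mt_iv(x_i),x-\sum_{i=1}^mt_ix_i\Big\rangle\geq0;
\end{equation}
\item\label{m:K} if $K\subset Y$ is closed, bounded and convex, $\emptyset\neq A\subset X$, and $u\colon A\to Y$ is monotone with $u-v\in K$ on $A$, then $u$ has a monotone extension $\tilde u\colon X\to Y$ with $\tilde u-v\in K$ on $X$;
\item\label{m:ball} the previous statement holds for all closed balls $K$ centred at the origin.
\end{enumerate}
\end{theorem}

Applied to $\mathrm{id}-v$, the theorem also settles the same question for the maps of $1$-semi-bounded strain of \cite{Ciosmak2024}, that is, for the maps $u$ such that $\mathrm{id}-u$ is monotone.

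\subsection*{Structure of the paper}
Section \ref{s:one} contains a lemma on extensions to one point. In Section \ref{s:existence} we construct extensions to $X$ and prove \eqref{eqn:upper}. Section \ref{s:necess} proves the lower bound on the loss and completes the proofs of Theorems \ref{thm:main} and \ref{thm:stability}; the proof of the conjecture is contained there and can be read right after \eqref{eqn:var}. Theorem \ref{thm:sharp} is proven in Section \ref{s:sharp} and Theorem \ref{thm:monotone} in Section \ref{s:monotone}. Section \ref{s:further} treats two special cases and states what is left open.

\section{Extension to one point}\label{s:one}

When weights $t_i$ are fixed, a bar denotes the corresponding average: $\bar y=\sum_it_iy_i$, $\bar x=\sum_it_ix_i$, $\bar v=\sum_it_iv(x_i)$, and so on. In any Hilbert space,
\begin{equation}\label{eqn:var}
\norm{y-\bar y}^2=\sum_it_i\norm{y-y_i}^2-\frac12\sum_{i,j}t_it_j\norm{y_i-y_j}^2.
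\end{equation}

The following lemma replaces the theorems of Minty \cite{Minty} and of Helly used in \cite{Ciosmak2024}, and allows for an error. Its proof is a variant of the classical extremal proof of the Kirszbraun theorem, cf.\ \cite{Schoenberg1953}.

\begin{lemma}\label{lem:one}
Let $H$ be a Hilbert space, let $K\subset Y$ be closed and convex, let $\varepsilon\geq0$ and let $I$ be a non-empty set. Let $z,z_i\in H$ and $b,b_i,y_i\in Y$, $i\in I$, satisfy
\begin{equation*}
\norm{y_i-y_j}\leq\norm{z_i-z_j}\quad\text{and}\quad y_i-b_i\in K\quad\text{for all }i,j\in I.
\end{equation*}
Suppose that $\norm{b-\bar b}\leq\norm{z-\bar z}+\varepsilon$ for all weights supported on a finite set of at most $\dim Y$ indices. Then there is $y\in Y$ such that
\begin{equation*}
\norm{y-y_i}\leq\norm{z-z_i}\text{ for all }i\in I,\quad\text{and}\quad\dist(y-b,K)\leq\varepsilon.
\end{equation*}
\end{lemma}

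\begin{proof}
For a non-empty finite set $F\subset I$ and $\gamma>0$ let
\begin{equation*}
C_{F,\gamma}=\big\{y\in Y\mid\norm{y-y_i}^2\leq\norm{z-z_i}^2+\gamma\text{ for all }i\in F\big\}.
\end{equation*}
This set is weakly compact. By Theorem \ref{thm:Kirszbraun} it contains a point at which all the constraints are strict. The function $\varphi(y)=\dist(y-b,K)$ is convex and continuous, hence weakly lower semi-continuous. It therefore attains its minimum $\rho$ over $C_{F,\gamma}$ at some point $y$. It suffices to show that $\rho\leq\varepsilon$. Indeed, the weakly compact sets $C_{F,\gamma}\cap\{\varphi\leq\varepsilon\}$ then have the finite intersection property, and any common point is as required.

We may assume that $\rho>0$. Let $k$ be the point of $K$ nearest to $y-b$ and put $w=(y-b-k)/\rho$. Then $\norm w=1$, the function $\varphi$ is differentiable at $y$ with gradient $w$, and
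\begin{equation}\label{eqn:normal}
\langle k'-k,w\rangle\leq0\text{ for all }k'\in K.
\end{equation}
Since Slater's condition holds, the Karush--Kuhn--Tucker theorem gives
\begin{equation*}
w=\sum_{i\in J}\lambda_i(y_i-y),\qquad\lambda_i>0,
\end{equation*}
where $J\subset F$ consists of indices of constraints active at $y$. By Carath\'eodory's theorem for cones we may assume that the vectors $y_i-y$, $i\in J$, are linearly independent. Thus $1\leq\abs J\leq\dim Y$.

Take weights $t_i$, $i\in J$, proportional to $\lambda_i$. Then $\bar y-y=\norm{\bar y-y}w$. The constraints indexed by $J$ are active, so \eqref{eqn:var}, applied in $Y$ and in $H$, gives $\norm{y-\bar y}\geq\norm{z-\bar z}$. As $\bar y-\bar b\in K$, we infer from \eqref{eqn:normal} that
\begin{equation*}
\rho=\langle y-\bar y,w\rangle+\langle\bar y-\bar b-k,w\rangle+\langle\bar b-b,w\rangle\leq-\norm{z-\bar z}+\norm{b-\bar b}\leq\varepsilon.\qedhere
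\end{equation*}
\end{proof}

\section{Existence of extensions of $1$-Lipschitz maps}\label{s:existence}

In this section we fix a closed convex set $K\subset Y$, a non-empty set $A\subset X$ and a $1$-Lipschitz map $u\colon A\to Y$ with $u-v\in K$ on $A$. We write $\varepsilon=\varepsilon(v)$ and assume that it is finite.

We shall relax the Lipschitz condition by moving the points of $X\setminus A$ in new, mutually orthogonal directions. The use of an additional coordinate to absorb an error appears in \cite[Proposition 2.1]{Ciosmak2021}, where it is attributed to Kopeck\'a. Let $\chi$ be the indicator function of $X\setminus A$ and let $(e_x)_{x\in X}$ be the standard basis of $\ell^2(X)$. For $s\geq0$ define
\begin{equation*}
\iota_s\colon X\to H=Z\oplus\ell^2(X),\qquad\iota_s(x)=\big(x,\sqrt s\,\chi(x)e_x\big).
\end{equation*}
Then
\begin{align}
\norm{\iota_s(x)-\iota_s(a)}^2&=\norm{x-a}^2+s\chi(x)+s\chi(a)&&\text{for distinct }x,a\in X,\label{eqn:ss}\\
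\norm{\iota_0(x)-\iota_s(a)}^2&=\norm{x-a}^2+s\chi(a)&&\text{for all }x,a\in X.\label{eqn:0s}
\end{align}

\begin{definition}
Let $s,\rho\geq0$. A map $f\colon X\to Y$ is an \emph{$(s,\rho)$-extension} of $u$ if $f=u$ on $A$ and, for all $x,a\in X$,
\begin{equation*}
\norm{f(x)-f(a)}\leq\norm{\iota_s(x)-\iota_s(a)}\quad\text{and}\quad\dist(f(x)-v(x),K)\leq\rho.
\end{equation*}
\end{definition}

A $(0,\rho)$-extension is thus a $1$-Lipschitz extension. The next three lemmata provide a first extension, halve the parameter $s$, and finally remove it.

\begin{lemma}\label{lem:start}
Let $s\geq0$. Suppose that $\norm{v(x)-\bar v}^2\leq\norm{x-\bar x}^2+s$ for all points and weights as in \ref{i:v} of Theorem \ref{thm:main}. Then $u$ has an $(s,0)$-extension.
\end{lemma}

\begin{proof}
By the Kuratowski--Zorn lemma there is a maximal map $f\colon B\to Y$, with $A\subset B\subset X$, that satisfies on $B$ the conditions defining an $(s,0)$-extension. Suppose that $x\in X\setminus B$. We apply Lemma \ref{lem:one} with error zero, with $I=B$ and with
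\begin{equation*}
z=\iota_s(x),\quad z_a=\iota_s(a),\quad b=v(x),\quad b_a=v(a),\quad y_a=f(a).
\end{equation*}
Its assumptions hold, because $\chi(x)=1$ and $e_x$ is orthogonal to all $e_a$, $a\in B$, so that $\norm{z-\bar z}^2\geq\norm{x-\bar x}^2+s$. The resulting point extends $f$ to $B\cup\{x\}$, contrary to maximality.
\end{proof}

\begin{lemma}\label{lem:halve}
If $u$ has an $(s,\rho)$-extension, then it has an $(s/2,\rho+\varepsilon/2)$-extension.
\end{lemma}

\begin{proof}
Let $f$ be an $(s,\rho)$-extension. For each $x\in X\setminus A$ separately, apply Lemma \ref{lem:one} to the closed convex set $\{y\in Y\mid\dist(y,K)\leq\rho\}$, with $I=X$ and with
\begin{equation*}
z=\iota_0(x),\quad z_a=\iota_s(a),\quad b=v(x),\quad b_a=v(a),\quad y_a=f(a).
\end{equation*}
This is allowed, since $\norm{z-\bar z}\geq\norm{x-\bar x}$. In view of \eqref{eqn:0s}, we get a point $g(x)\in Y$ such that $\dist(g(x)-v(x),K)\leq\rho+\varepsilon$ and
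\begin{equation}\label{eqn:cross}
\norm{g(x)-f(a)}^2\leq\norm{x-a}^2+s\chi(a)\text{ for all }a\in X.
\end{equation}
For $x\in A$ put $g(x)=u(x)$. Both properties hold for such $x$ as well, since $g(x)=f(x)$ and $\iota_0(x)=\iota_s(x)$.

Let $h=\frac12(f+g)$. Then $h=u$ on $A$, and $\dist(h-v,K)\leq\rho+\varepsilon/2$ by convexity of the distance to $K$. To estimate the increments of $h$ we pair the terms crosswise:
\begin{equation*}
h(x)-h(a)=\frac12\big(g(x)-f(a)\big)+\frac12\big(f(x)-g(a)\big).
\end{equation*}
By convexity of the squared norm and \eqref{eqn:cross},
\begin{equation*}
\norm{h(x)-h(a)}^2\leq\norm{x-a}^2+\frac s2\chi(a)+\frac s2\chi(x).
\end{equation*}
By \eqref{eqn:ss}, $h$ is the desired extension.
\end{proof}

\begin{lemma}\label{lem:end}
If $u$ has an $(s,\rho)$-extension, then it has a $(0,\rho+\sqrt s)$-extension.
\end{lemma}

\begin{proof}
Let $f$ be an $(s,\rho)$-extension. Theorem \ref{thm:Kirszbraun} gives a $1$-Lipschitz map $F\colon H\to Y$ with $F\circ\iota_s=f$. The map $\tilde u=F\circ\iota_0$ is $1$-Lipschitz and equals $u$ on $A$. Moreover, $\norm{\tilde u(x)-f(x)}\leq\norm{\iota_0(x)-\iota_s(x)}\leq\sqrt s$ for all $x\in X$.
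\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:stability}]
Lemma \ref{lem:one}, with $I=A$, $z=x$, $z_a=a$, $b=v(x)$, $b_a=v(a)$, $y_a=u(a)$ and with $K$ the ball of radius $\delta$ about the origin, shows that $\ell_1(v)\leq\varepsilon$.

Let now $\varepsilon>0$ and $d=d(v)<\infty$. Consider points and weights as in \ref{i:v} of Theorem \ref{thm:main}. If $\norm{v(x)-\bar v}\geq\norm{x-\bar x}$, then
\begin{equation*}
\norm{v(x)-\bar v}^2-\norm{x-\bar x}^2\leq\varepsilon\big(\norm{v(x)-\bar v}+\norm{x-\bar x}\big)\leq2\varepsilon d.
\end{equation*}
So Lemma \ref{lem:start} applies with $s=2\varepsilon d$. Using Lemma \ref{lem:halve} $k$ times and then Lemma \ref{lem:end}, we obtain a $(0,\rho_k)$-extension, where
\begin{equation*}
\rho_k=\frac{k\varepsilon}2+2^{-k/2}\sqrt{2\varepsilon d}.
\end{equation*}
Since $\varepsilon\leq d$, there is an integer $k\geq0$ with $k=\log_2(d/\varepsilon)+\theta$ and $\theta\in[0,1)$. Then
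\begin{equation*}
\rho_k=\frac\varepsilon2\log_2\frac d\varepsilon+\varepsilon\Big(\frac\theta2+2^{(1-\theta)/2}\Big)\leq\frac\varepsilon2\log_2\frac{8d}\varepsilon,
\end{equation*}
because the expression in parentheses is convex in $\theta$ and equals $\sqrt2$ and $\frac32$ at the ends of $[0,1]$. This proves the last assertion of the theorem, and \eqref{eqn:upper} is the case in which $K$ is a ball.
\end{proof}

\section{Necessity of the condition}\label{s:necess}

\subsection{Construction of isometries}

The next proposition turns any violation of \ref{i:v} of Theorem \ref{thm:main} into an obstruction to extension of the same size.

\begin{proposition}\label{pro:test}
Let $m\leq\dim Y$ be finite, let $x,x_1,\dotsc,x_m\in X$ and let $t_1,\dotsc,t_m$ be weights such that
\begin{equation*}
\gamma=\norm{v(x)-\bar v}-\norm{x-\bar x}>0.
\end{equation*}
Then there exist a non-empty set $A\subset\{x_1,\dotsc,x_m\}$, a number $Q\geq0$ and isometries $u_R\colon A\to Y$, $R>0$, such that
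\begin{equation}\label{eqn:close}
\norm{u_R-v}\leq\sqrt{R^2+Q^2}\text{ on }A,
\end{equation}
whereas every $1$-Lipschitz extension $\tilde u$ of $u_R$ to $A\cup\{x\}$ satisfies
\begin{equation}\label{eqn:far}
\norm{\tilde u(x)-v(x)}\geq R+\gamma.
\end{equation}
\end{proposition}

\begin{proof}
Put
\begin{equation*}
w=\frac{\bar v-v(x)}{\norm{\bar v-v(x)}},\qquad f(a)=\langle v(a)-v(x),w\rangle\text{ for }a\in X.
\end{equation*}
For weights $s=(s_1,\dotsc,s_m)$ and for $p$ in the closed unit ball of the finite-dimensional space $\mathrm{span}\{x_i-x\mid i=1,\dotsc,m\}$, let
\begin{equation*}
G(s,p)=\sum_{i=1}^ms_i\big(f(x_i)-\langle p,x_i-x\rangle\big).
\end{equation*}
This function is affine in each variable, and both variables range over compact convex sets. By von Neumann's minimax theorem there is a pair $(s,p)$ such that $s$ maximises $G(\cdot,p)$ and $p$ minimises $G(s,\cdot)$. Its value $\Gamma=G(s,p)$ satisfies
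\begin{equation*}
\Gamma\geq G(t,p)=\norm{\bar v-v(x)}-\langle p,\bar x-x\rangle\geq\gamma.
\end{equation*}
Let $A=\{x_i\mid s_i>0\}$ and $c=\sum_is_ix_i$. The two extremal properties give, respectively,
\begin{equation}\label{eqn:saddle}
f(a)=\Gamma+\langle p,a-x\rangle\text{ for all }a\in A,\quad\text{and}\quad\langle p,c-x\rangle=\norm{c-x}.
\end{equation}

The space $E=\mathrm{span}\{a-c\mid a\in A\}$ has dimension at most $m-1\leq\dim w^\perp$. Since $\norm p\leq1$, the quadratic form $\norm z^2-\langle p,z\rangle^2$ is non-negative on $E$. Diagonalising it, we find a linear map $T\colon E\to w^\perp$ such that
\begin{equation*}
\norm{Tz}^2=\norm z^2-\langle p,z\rangle^2\text{ for all }z\in E.
\end{equation*}
Define
\begin{equation*}
u_R(a)=v(x)+\big(R+f(a)\big)w+T(a-c),\qquad a\in A.
\end{equation*}
By \eqref{eqn:saddle}, $u_R(a)-u_R(a')=\langle p,a-a'\rangle w+T(a-a')$ for $a,a'\in A$. Hence $u_R$ is an isometry. By the definition of $f$ we have $u_R(a)-v(a)=Rw+q_a$, where $q_a$ is orthogonal to $w$ and does not depend on $R$. So \eqref{eqn:close} holds with $Q=\max_{a\in A}\norm{q_a}$.

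By \eqref{eqn:saddle} again, the point $c'=\sum_{s_i>0}s_iu_R(x_i)$ is equal to
\begin{equation*}
v(x)+\big(R+\Gamma+\norm{c-x}\big)w.
\end{equation*}
Let $\tilde u$ be a $1$-Lipschitz extension of $u_R$ to $A\cup\{x\}$. As $u_R$ is an isometry, identity \eqref{eqn:var} with the weights $s_i$, applied in $Y$ and in $Z$, yields $\norm{\tilde u(x)-c'}\leq\norm{x-c}$. Therefore
\begin{equation*}
\norm{\tilde u(x)-v(x)}\geq\norm{c'-v(x)}-\norm{x-c}=R+\Gamma\geq R+\gamma.\qedhere
\end{equation*}
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If \ref{i:v} holds, then Lemma \ref{lem:start} with $s=0$ gives \ref{i:K}. Clearly \ref{i:K} implies \ref{i:ball}, and \ref{i:ball} implies \ref{i:iso}. If \ref{i:v} fails, we apply Proposition \ref{pro:test} and take $R$ so large that $\sqrt{R^2+Q^2}<R+\gamma$. Then $u_R$ violates \ref{i:iso}.
\end{proof}

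\begin{proof}[Proof of the lower bound in Theorem \ref{thm:stability}]
Trivially $\ell_1(v)\leq\ell(v)$. In the situation of Proposition \ref{pro:test}, inequalities \eqref{eqn:close} and \eqref{eqn:far} show that
\begin{equation*}
\ell_1(v)\geq R+\gamma-\sqrt{R^2+Q^2}\text{ for all }R>0.
\end{equation*}
Letting $R\to\infty$ gives $\ell_1(v)\geq\gamma$. Taking the supremum over the points and the weights, we obtain $\ell_1(v)\geq\varepsilon(v)$.
\end{proof}

\section{Sharpness of the bound}\label{s:sharp}

Taking $A=\{a\}$, $u(a)=v(a)$ and $\delta=0$ in the definition of the loss, we see that
\begin{equation}\label{eqn:approx}
\ell(v)\geq\inf\Big\{\sup_X\norm{f-v}\;\Big|\;f\colon X\to Y\text{ is }1\text{-Lipschitz}\Big\}.
\end{equation}
We shall exhibit maps of small defect for which the right-hand side is large. Each is the identity together with a small component that oscillates on many scales. Three facts are used in both constructions. First, $\ell(v)>0$ implies $\varepsilon(v)>0$, by Theorem \ref{thm:main}. Second, the function $t\mapsto t\log_2(8d/t)$ is increasing on $(0,d]$. Third,
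\begin{equation}\label{eqn:young}
\langle y-y',y\rangle\geq\tfrac12\big(\norm y^2-\norm{y'}^2\big)\text{ for all }y,y'\in Y.
\end{equation}

\subsection{Discrete cube}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, \ref{i:cube}]
Let $N\geq3$ and $X=\{0,N^{-1/2}\}^N\subset\mathbb{R}^N$. Put
\begin{equation*}
\tau=\frac1{\ln N},\qquad\eta=\frac1{N\ln N},\qquad\beta=\frac{2\eta}{\ln2+\sqrt\tau}.
\end{equation*}
Let $h(0)=0$ and, for $s>0$,
\begin{equation*}
h(s)=s\ln\Big(1+\frac\tau s\Big)=\int_0^\tau\frac{s}{s+r}\,dr=\int_0^\tau\int_0^\infty(1-e^{-\lambda s})re^{-\lambda r}\,d\lambda\,dr.
\end{equation*}
The function $h$ is increasing and concave, hence subadditive. Since $\ln(1+t)\leq\sqrt t$, we have $h(s)\leq\sqrt{\tau s}$.

The kernels $e^{-\lambda\norm{x-y}^2}$ are positive definite, so $h(\norm{x-y}^2)$ is conditionally negative definite. By Schoenberg's theorem \cite{Schoenberg1938}, a symmetric, conditionally negative definite kernel that vanishes on the diagonal is a squared Hilbertian distance. Thus there is $\phi\colon X\to\mathbb{R}^{2^N}$ with $\norm{\phi(x)-\phi(y)}^2=h(\norm{x-y}^2)$. Define
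\begin{equation*}
v(x)=v_N(x)=\big(x,\sqrt\beta\,\phi(x)\big).
\end{equation*}
Then $d(v)^2=1+\beta h(1)$, which tends to one as $N\to\infty$.

We claim that for every $x\in X$ and every random point $\xi$ of $X$,
\begin{equation}\label{eqn:cubedefect}
\norm{v(x)-\E v(\xi)}\leq\norm{x-\E\xi}+\eta.
\end{equation}
Let $\xi'$ be an independent copy of $\xi$. Let $S$ and $S'$ be the sets of coordinates in which $\xi$ and $\xi'$, respectively, differ from $x$. Put
\begin{equation*}
a=\frac{\abs S}N,\quad a'=\frac{\abs{S'}}N,\quad c=\frac{\abs{S\cap S'}}N,\quad p_j=\mathbb{P}(j\in S),\quad r=\norm{x-\E\xi}.
\end{equation*}
Then $\norm{x-\xi}^2=a$ and $\norm{\xi-\xi'}^2=a+a'-2c$. Moreover,
\begin{equation*}
\E c=\frac1N\sum_{j=1}^Np_j^2=r^2\quad\text{and}\quad\E a=\frac1N\sum_{j=1}^Np_j\leq r.
\end{equation*}
By concavity, with $\sigma=a+a'>0$,
\begin{equation*}
h(a)+h(a')-h(\sigma)\leq2h\Big(\frac\sigma2\Big)-h(\sigma)=\sigma\ln\frac{\sigma+2\tau}{\sigma+\tau}\leq\sigma\ln2,
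\end{equation*}
and the resulting bound is trivial for $\sigma=0$. By subadditivity, $h(\sigma)-h(\sigma-2c)\leq h(2c)\leq\sqrt{2\tau c}$. Hence, by \eqref{eqn:var} and Jensen's inequality,
\begin{align*}
\norm{\phi(x)-\E\phi(\xi)}^2&=\frac12\E\big(h(a)+h(a')-h(a+a'-2c)\big)\\
&\leq\ln2\cdot\E a+\frac12\sqrt{2\tau\E c}\leq(\ln2+\sqrt\tau)r.
\end{align*}
Thus $\norm{v(x)-\E v(\xi)}^2\leq r^2+2\eta r$, which proves \eqref{eqn:cubedefect}. In particular $\varepsilon(v)\leq\eta$.

We now bound \eqref{eqn:approx} from below. Let $x^{j}$ be the point of $X$ that differs from $x$ in the $j$-th coordinate only, and put
\begin{equation*}
Lv(x)=v(x)-\frac1N\sum_{j=1}^Nv(x^j).
\end{equation*}
Since $\norm{x-\frac1N\sum_jx^j}=\frac1N$, inequality \eqref{eqn:cubedefect} gives $\norm{Lv}\leq\frac1N+\eta$. Let $f$ be $1$-Lipschitz and let $\rho=\max_X\norm{f-v}$. We average over $x\in X$ and $j\in\{1,\dotsc,N\}$, sum by parts and use \eqref{eqn:young}:
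\begin{align*}
\rho\Big(\frac1N+\eta\Big)&\geq\E\langle v(x)-f(x),Lv(x)\rangle\\
&=\frac12\E\big\langle v(x)-v(x^j)-\big(f(x)-f(x^j)\big),v(x)-v(x^j)\big\rangle\\
&\geq\frac14\E\big(\norm{v(x)-v(x^j)}^2-\norm{x-x^j}^2\big)=\frac\beta4h\Big(\frac1N\Big).
\end{align*}
By \eqref{eqn:approx} and the choice of the parameters, as $N\to\infty$,
\begin{equation*}
\ell(v)\geq\frac{\eta\ln(1+\tau N)}{2(\ln2+\sqrt\tau)(1+N\eta)}=\big(1-o(1)\big)\frac\eta2\log_2\frac{8d(v)}\eta.
\end{equation*}
As $0<\varepsilon(v)\leq\eta\leq d(v)$, we get $\ell(v)\geq(\frac12-o(1))\Lambda(v)$. The opposite inequality $\ell(v)\leq\frac12\Lambda(v)$ is \eqref{eqn:upper}.
\end{proof}

\subsection{Circle}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, \ref{i:circle}]
Let $X=\{x\in\mathbb{C}\mid\abs x=1\}$ and regard $\mathbb{C}\oplus\mathbb{R}$ as a subspace of $Y$. For $J\geq2$ let $\beta=4^{-J}$ and
\begin{equation*}
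v(x)=v_J(x)=\big(x,\sqrt\beta\,W(x)\big),\qquad W(x)=\sum_{j=1}^J2^{-j}\operatorname{Re}x^{2^j}.
\end{equation*}
Here $W$ is a partial sum of the Weierstrass series. Since $\abs W\leq1$, we have $2\leq d(v)\leq3$.

Let $x\in X$ and let $\xi$ be a random point of $X$. Put $\zeta=\xi/x$ and $r=\abs{x-\E\xi}=\abs{1-\E\zeta}$. For an integer $k\geq1$,
\begin{equation*}
\abs{\zeta^k-1-k(\zeta-1)}=\abs{\zeta-1}\,\Big\lvert\sum_{l=0}^{k-1}(\zeta^l-1)\Big\rvert\leq\binom k2\abs{\zeta-1}^2,
\end{equation*}
while $\E\abs{\zeta-1}^2=2\operatorname{Re}(1-\E\zeta)\leq2r$. Hence $\abs{1-\E\zeta^k}\leq\min\{k^2r,2\}$. Splitting the sum below according to whether $4^jr\leq2$, we get
\begin{equation*}
\abs{W(x)-\E W(\xi)}\leq\sum_{j=1}^J\min\{2^jr,2^{1-j}\}\leq4\sqrt{2r}.
\end{equation*}
Thus $\norm{v(x)-\E v(\xi)}^2\leq r^2+32\beta r$, and so $\varepsilon(v)\leq16\beta$.

Let $f\colon X\to Y$ be $1$-Lipschitz and let $\rho=\sup_X\norm{f-v}$. Put $V(\theta)=v(e^{i\theta})$ and $F(\theta)=f(e^{i\theta})$, and let $\E$ now denote the average over $\theta\in[0,2\pi]$. Then $F$ is Lipschitz with $\norm{F'}\leq1$ almost everywhere, and
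\begin{equation*}
\E\norm{V'}^2=1+\frac{\beta J}2,\qquad\E\norm{V''}^2=1+\frac\beta2\sum_{j=1}^J4^j\leq2.
\end{equation*}
Integration by parts and \eqref{eqn:young} give
\begin{equation*}
\sqrt2\rho\geq\E\langle V-F,-V''\rangle=\E\langle V'-F',V'\rangle\geq\frac{\beta J}4.
\end{equation*}
By \eqref{eqn:approx}, $\ell(v)\geq\beta J/6$. On the other hand, as $16\beta\leq1\leq d(v)\leq3$,
\begin{equation*}
\Lambda(v)\leq16\beta\log_2\frac{24}{16\beta}\leq48\beta J.
\end{equation*}
Therefore $\ell(v)\geq\Lambda(v)/288$.
\end{proof}

\section{Extensions of monotone maps}\label{s:monotone}

We shall use the polarised form of \eqref{eqn:var},
\begin{equation}\label{eqn:pol}
\sum_it_i\langle y-y_i,x-x_i\rangle=\langle y-\bar y,x-\bar x\rangle+\frac12\sum_{i,j}t_it_j\langle y_i-y_j,x_i-x_j\rangle.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Assume \ref{m:v} and let $K,A,u$ be as in \ref{m:K}. By the Kuratowski--Zorn lemma it suffices to extend $u$ to one point $x\in X\setminus A$. That is, we have to show that $v(x)+K$ meets
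\begin{equation*}
C=\big\{y\in Y\mid\langle y-u(a),x-a\rangle\geq0\text{ for all }a\in A\big\}.
\end{equation*}
As $K$ is weakly compact, we may assume that $A$ is finite.

The set $C$ is non-empty. Otherwise Farkas' lemma would give points $x_i\in A$ and weights with $\bar x=x$ and $\sum_it_i\langle u(x_i),x-x_i\rangle>0$. This contradicts \eqref{eqn:pol} for $y=0$ and $y_i=u(x_i)$, since $u$ is monotone.

Suppose that $C$ does not meet $v(x)+K$. Then there is $w\neq0$ such that
\begin{equation}\label{eqn:sep}
\inf_{y\in C}\langle y,w\rangle>\langle v(x),w\rangle+\sup_{k\in K}\langle k,w\rangle.
\end{equation}
The infimum is finite, so $w$ lies in the span of the vectors $x-a$, $a\in A$, and the infimum is the value of a finite-dimensional linear program. Hence it is attained at some $y\in C$, and $w$ is a non-negative combination of the vectors $x-a$ whose constraints are active at $y$. By Carath\'eodory's theorem for cones, after rescaling $w$, we have $w=\sum_{i=1}^mt_i(x-x_i)=x-\bar x$, where the $t_i$ are weights, the vectors $x-x_i$ are linearly independent, and $\langle y-u(x_i),x-x_i\rangle=0$. Now \eqref{eqn:pol} and monotonicity give $\langle y-\bar u,w\rangle\leq0$. The points $x,x_1,\dotsc,x_m$ are affinely independent, so \eqref{eqn:mon} gives $\langle\bar v,w\rangle\leq\langle v(x),w\rangle$. Therefore
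\begin{equation*}
\langle y,w\rangle\leq\langle v(x),w\rangle+\langle\bar u-\bar v,w\rangle.
\end{equation*}
Since $\bar u-\bar v\in K$, this contradicts \eqref{eqn:sep}. Thus \ref{m:K} holds, and it clearly implies \ref{m:ball}.

Assume now \ref{m:ball}. Let $x,x_1,\dotsc,x_m\in X$ be affinely independent, fix weights and put $w=x-\bar x$. The vectors $w,x_2-x_1,\dotsc,x_m-x_1$ are linearly independent. Hence there is $p\in Y$ with $\langle p,w\rangle=0$ and
\begin{equation*}
\langle p,x_i-x_1\rangle=\langle v(x_i)-v(x_1),w\rangle\text{ for }i=1,\dotsc,m.
\end{equation*}
The operator $Sz=\norm w^{-2}(\langle p,z\rangle w-\langle w,z\rangle p)$ satisfies $\langle Sz,z\rangle=0$ and $\langle Sz,w\rangle=\langle p,z\rangle$ for all $z\in Y$. For $R>0$ put
\begin{equation*}
u_R(x_i)=v(x_1)+S(x_i-x_1)+R\frac w{\norm w},\qquad i=1,\dotsc,m.
\end{equation*}
Then $\langle u_R(x_i)-u_R(x_j),x_i-x_j\rangle=0$, so $u_R$ is monotone. Also $u_R(x_i)-v(x_i)=Rw/\norm w+q_i$, where $q_i$ is orthogonal to $w$ and does not depend on $R$. Let $Q=\max_i\norm{q_i}$. By \ref{m:ball}, $u_R$ has a monotone extension whose value $y$ at $x$ satisfies $\norm{y-v(x)}\leq\sqrt{R^2+Q^2}$. By \eqref{eqn:pol} we have $\langle y-\bar u_R,w\rangle\geq0$. Consequently
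\begin{align*}
\langle v(x)-\bar v,w\rangle&=\langle v(x)-y,w\rangle+\langle y-\bar u_R,w\rangle+\langle\bar u_R-\bar v,w\rangle\\
&\geq\big(R-\sqrt{R^2+Q^2}\big)\norm w.
\end{align*}
Letting $R\to\infty$ we obtain \eqref{eqn:mon}.
\end{proof}

\begin{example}\label{exa:mon}
Let $Y=\mathbb{R}^2$, $X=\mathbb{R}\times\{0\}$ and $v(s,0)=(s^3,0)$. No three points of $X$ are affinely independent and $v$ is monotone, so the conditions of Theorem \ref{thm:monotone} hold. However, \eqref{eqn:mon} fails for $x=(\frac12,0)$, $x_1=(0,0)$, $x_2=(1,0)$ and the weights $\frac34,\frac14$. So $v$ does not satisfy the assumption of \cite[Theorem 1.3]{Ciosmak2024}.
\end{example}

\section{Further remarks}\label{s:further}

Let $\varepsilon=\varepsilon(v)$ be finite. In two situations the bound \eqref{eqn:upper} can be replaced by one that does not involve $d(v)$.

\begin{remark}
If $Y=\mathbb{R}$, then $\ell(v)=\varepsilon$. Indeed, the functions
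\begin{equation*}
v_-(x)=\inf_{a\in X}\big(v(a)+\norm{x-a}\big),\qquad v_+(x)=\sup_{a\in X}\big(v(a)-\norm{x-a}\big)
\end{equation*}
are $1$-Lipschitz and $v-\varepsilon\leq v_-\leq v\leq v_+\leq v+\varepsilon$. Let $\abs{u-v}\leq\delta$ on $A$ and let $U$ be any $1$-Lipschitz extension of $u$. Truncating as in \cite[Proposition 3.8]{Ciosmak2021}, we see that $\max\{v_--\delta,\min\{U,v_++\delta\}\}$ is a $1$-Lipschitz extension of $u$ within $\delta+\varepsilon$ of $v$.
\end{remark}

\begin{remark}
Let $K,A,u$ be as in Section \ref{s:existence} and suppose that $X\setminus A$ has $n<\infty$ points. Then $u$ has a $1$-Lipschitz extension with $\dist(\tilde u-v,K)\leq\varepsilon H_n$, where $H_n=1+\frac12+\dotsb+\frac1n$ and $H_0=0$. To see this, use induction on $n$. For each $x\in X\setminus A$, extend $u$ to $X\setminus\{x\}$ with error at most $\varepsilon H_{n-1}$, and then, by Lemma \ref{lem:one}, to $x$ with error at most $\varepsilon H_{n-1}+\varepsilon$. The average of these $n$ extensions has error at most $\varepsilon H_{n-1}+\varepsilon/n$ at every point.
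\end{remark}

The logarithm in \eqref{eqn:upper} is therefore superfluous for $\dim Y=1$ and necessary for $\dim Y\geq3$. We do not know whether it is necessary for $\dim Y=2$. Nor do we know the best leading constant for a fixed finite dimension of $Y$, since the dimension grows in the examples of Theorem \ref{thm:sharp}, \ref{i:cube}.

\end{document}
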